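\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sac}{S_{\mathrm{ac}}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\atanh}{arctanh}

\title[Sharp interface limit of the action]
{A short proof of the sharp interface limit of the action for two statistical mechanics models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Bertini, Butt\`a, and Pisante on the sharp interface limit of the action functionals of the Glauber dynamics with Kac potentials and of the Glauber+Kawasaki process. For the first model, both bounds follow from one expansion of the Lagrangian, and Jensen's inequality controls the growth of the corrector. For the second, an explicit test function replaces the analysis of a nonlinear Poisson equation.
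\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:1}

In an isotropic system with two stable phases and no conservation law, the boundary between the phases typically moves with normal velocity $v$ proportional to its mean curvature $\kappa$; see \cite{S} for the physical background. The cost of forcing a different motion $\Gamma=\{\Gamma(t)\}_{t\in[0,T]}$ is expected to be
\begin{equation}
\label{sac}
\Sac(\Gamma)=\frac1{4\mu}\int_0^T\!\rmd t\int_{\Gamma(t)}\!\rmd\sigma\,(v_t-\theta\kappa_t)^2\;,
\end{equation}
where the mobility $\mu$ and the transport coefficient $\theta$ depend on the underlying dynamics. For the Allen-Cahn equation this functional was derived in \cite{KORV,MR}.

Two particle models allow a similar analysis, the Glauber dynamics with Kac potentials and the Glauber+Kawasaki process. Their typical interface motion was identified in \cite{DOPT1,KS} and \cite{Bo,KS0} respectively, and their mesoscopic action functionals in \cite{C} and \cite{JLV}. Bertini, Butt\`a, and Pisante \cite[Thms.~2.1 and 3.1]{BBP} evaluated these functionals on profiles modelled on the one-dimensional standing wave. They proved that \eqref{sac} is an asymptotic lower bound, and that it is attained when the profile contains a suitable corrector. Kagaya and Tsunoda \cite{KT} extended the second theorem to quasi-linear diffusions by the same strategy. We know of no other proofs.

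For Kac potentials, the upper bound in \cite{BBP} splits the action into three terms and uses the $\Gamma$-convergence of the free energy, while the lower bound is a separate duality computation. The most delicate point is the linear growth of the corrector. It is obtained from the sharp tail asymptotics of the standing wave and from Green function estimates for a random walk, which rest on \cite{DGP}. For the Glauber+Kawasaki process, both \cite{BBP} and \cite{KT} represent the action through the solution of a nonlinear Poisson equation, and then expand that solution by means of barriers and elliptic estimates.

Here we prove both theorems without these tools. For Kac potentials we do not split the action. To leading order its density is a square, and one expansion gives the exact limit for every corrector, hence both bounds. The growth of the corrector follows by comparison with $-\bar m'\log\bar m'$, where $\bar m$ is the standing wave: Jensen's inequality shows in one line that this function is a supersolution at infinity. For the Glauber+Kawasaki process we insert one explicit test function in the variational formula for the action. This gives the lower bound, for a larger class of sequences than in \cite{BBP}. By concavity, the same test function is asymptotically optimal along the recovery sequence. Apart from the existence of the standing waves, we use only calculus and the Fredholm alternative.

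The ansatz, the corrector equations, and the orthogonal decomposition that identifies $\theta$ are those of \cite{BBP}, and the use of correctors for Kac potentials goes back to \cite{KS}. Fredholm theory for the linearized operator is standard \cite{DOPT2}, and an explicit test function is used in \cite{BBP} for the lower bound in the Kac model. Our barrier is an analytic version of two familiar devices for Markov chains: bounding the solution of a Poisson equation by a Lyapunov function \cite{GM}, and taking the logarithm of a geometric drift inequality \cite{MT}. We also use an elementary case of the Harnack inequality for convolution equations \cite{Cov}, which we prove. As in \cite{BBP}, the results concern well-prepared sequences, and full $\Gamma$-convergence is not addressed.

\section{Glauber dynamics with Kac potentials}
\label{sec:2}

We first rewrite the action in a form suited to the limit, and then state and prove the main theorem.

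\subsection{The action functional}
\label{sec:2.1}

Fix $\beta>1$ and $T>0$, and let $\bb T^d$ be the unit torus. Let $J(z)=j(|z|)$ and $K(z)=k(|z|)$, $z\in\bb R^d$, where $j,k$ are smooth, non-negative, and supported in $[0,\frac12]$, with $\int J=1$. Let $a\colon\bb R\to(0,\infty)$ be Lipschitz. We set $J_\eps*u(x)=\int\!\rmd z\,J(z)u(x+\eps z)$, define $K_\eps*u$ in the same way, and abbreviate $\int_0^T\!\rmd t\int_{\bb T^d}\!\rmd x$ by $\iint$.

Let $\varphi\colon[0,T]\times\bb T^d\to(-1,1)$ be absolutely continuous in time. Its diffusively rescaled action \cite{C,BBP} is $S_\eps(\varphi)=\eps^{-1}\iint\mc L_\eps$, where
\[
\begin{split}
\mc L_\eps&=\frac{\dot\varphi}{2\beta}\log\frac{y+\sqrt{1-\varphi^2+y^2}}{1-\varphi}-\frac{\dot\varphi}2\,J_\eps*\varphi\\
&\quad+\frac{c}{\beta\eps^2}\Big(\cosh(\beta J_\eps*\varphi)-\varphi\sinh(\beta J_\eps*\varphi)-\sqrt{1-\varphi^2+y^2}\Big)\;,
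\end{split}
\]
with $c=a(K_\eps*\varphi)$ and $y=\eps^2\dot\varphi/(2c)$.

Let $\Psi(H)=\rme^H-1-H$ and, for $B,D>0$,
\[
\ell(Z;B,D):=\sup_{H\in\bb R}\big\{ZH-B\Psi(H)-D\Psi(-H)\big\}\ge0\;.
\]
Uniformly for $B,D$ in compact subsets of $(0,\infty)$,
\begin{equation}
\label{ell}
\ell(Z;B,D)=\frac{Z^2}{2(B+D)}+O(|Z|^3)\qquad\text{as }Z\to0\;.
\end{equation}
Indeed, the expression in braces has slope $Z$ at the origin and second derivative at most $-2\sqrt{BD}$, so its maximum lies in the interval $|H|\le|Z|/(2\sqrt{BD})$. This interval contains $Z/(B+D)$, and on it the expression equals $ZH-\frac12(B+D)H^2+O(|Z|^3)$.

Now put
\[
w=2c\sqrt{1-\varphi^2}\;,\qquad E=\beta J_\eps*\varphi-\atanh\varphi\;,\qquad B=\tfrac14w\,\rme^{E}\;,\qquad D=\tfrac14w\,\rme^{-E}\;.
\]
The maximum over $H$ of $\frac12\eps^2\dot\varphi H-B(\rme^H-1)-D(\rme^{-H}-1)$ is attained when $B\rme^H=\frac c2\big(y+\sqrt{1-\varphi^2+y^2}\big)$, and it equals $\beta\eps^2\mc L_\eps$. Therefore
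\begin{equation}
\label{S}
S_\eps(\varphi)=\frac1{\beta\eps^3}\iint\ell(Z;B,D)\;,\qquad Z=\tfrac12\big(\eps^2\dot\varphi-w\sinh E\big)\;.
\end{equation}

\subsection{Sharp interface limit}
\label{sec:2.2}

\subsubsection*{Instanton and transport coefficients}
Let $\tilde J$ and $\tilde K$ be the one-dimensional marginals of $J$ and $K$, and let $m_\beta$ be the positive solution to $m_\beta=\tanh(\beta m_\beta)$. The \emph{instanton} \cite{DOPT2,DOPT3} is the solution $\bar m$ to
\begin{equation}
\label{inst}
\bar m=\tanh(\beta\tilde J*\bar m)\;,\qquad\bar m(0)=0\;,\qquad\bar m(\pm\infty)=\pm m_\beta\;,\qquad\bar m'>0\;.
\end{equation}
It is smooth, and $\bar m',\bar m''$ decay exponentially; see Lemma \ref{lem:Q}. Set
\[
\bar w=2a(\tilde K*\bar m)\sqrt{1-\bar m^2}\;,\qquad f(\xi)=\frac12\int\!\rmd z\,J(z)\,z_2^2\,\bar m'(\xi+z_1)
\]
(with $f=0$ if $d=1$). The coefficients in \eqref{sac} are, as in \cite{BBP},
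\begin{equation}
\label{coef}
\mu=\beta N\;,\quad\theta=\mu\tau\;,\qquad\text{where}\quad\frac1N=\int\!\rmd\xi\,\frac{(\bar m')^2}{\bar w}\;,\quad\tau=\int\!\rmd\xi\,\bar m'f\;.
\end{equation}
The constant $\tau$ is the surface tension \cite{B}, but we shall not need this fact.

\subsubsection*{Moving surfaces}
Throughout the paper, $\Gamma(t)=\partial\Omega(t)\subset\bb T^d$, $t\in[0,T]$, is a $C^1$-family of smooth oriented surfaces, and $s(t,x)$ is a regularized signed distance from $\Gamma(t)$, positive in $\Omega(t)$. Thus $s$ and its spatial derivatives are $C^1$ in $(t,x)$, and for some $s_0>0$ the \emph{tube} $\{|s|<s_0\}$ is a tubular neighborhood of $\Gamma(t)$ in which $s$ is the signed distance. In the tube $|\nabla s|=1$ and $D^2s\,\nabla s=0$. On $\Gamma(t)$ we have $v_t=-\partial_ts$ and $\kappa_t=-\Delta s$.

\subsubsection*{Limit of the action functional}
We call a continuous function $Q$ on $[0,T]\times\bb T^d\times\bb R$ a \emph{corrector} if it is locally Lipschitz in $(t,\xi)$ and
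\begin{equation}
\label{Q}
|Q|+|\partial_tQ|+|\partial_\xi Q|\le C(1+|\xi|)\;.
\end{equation}

\begin{theorem}
\label{thm:kac}
Let $\Sac$ be given by \eqref{sac} and \eqref{coef}. For a corrector $Q$ and smooth functions $R_\eps$, let
\[
\varphi_\eps(t,x)=\bar m\Big(\frac{s(t,x)}\eps+\eps Q\Big(t,x,\frac{s(t,x)}\eps\Big)\Big)+\eps R_\eps(t,x)\;.
\]
\begin{itemize}
\item[(a)] If $\|R_\eps\|_\infty+\|\partial_tR_\eps\|_\infty\to0$, then $\liminf_{\eps\to0}S_\eps(\varphi_\eps)\ge\Sac(\Gamma)$ for every $Q$.
\item[(b)] There is a corrector $Q^*$ such that $\lim_{\eps\to0}S_\eps(\varphi_\eps)=\Sac(\Gamma)$ for $Q=Q^*$ and $R_\eps=0$. It is smooth if $a$ is smooth and $\kappa_t$ extends to a smooth function of $(t,x)$.
\end{itemize}
\end{theorem}

This is \cite[Thm.~2.1]{BBP}. There all correctors are smooth, and the two smoothness properties in (b) are used tacitly in the construction of $Q^*$. Allowing Lipschitz correctors lets us cover all Lipschitz $a$ and all $C^1$-families. Remark \ref{rem:unique} shows that the regularity of $Q^*$ is dictated by the data.

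\subsection{Proof of Theorem \ref{thm:kac}}
\label{sec:2.3}

We regard a function $h(t,x,\xi)$ as a function of $(t,x)$ by substituting $\xi=s(t,x)/\eps$. Primes and $\tilde J*$ act on $\xi$ before the substitution, and $J_\eps*$ acts after it. We write $\mc O(\eps^n)$ for a function bounded by $C\eps^n\rme^{-\gamma|\xi|}$, for some $C,\gamma>0$ independent of the small parameter $\eps$. Such bounds are preserved under multiplication by powers of $|\xi|$ and under convolution with $J_\eps$. Outside the tube $|\xi|\ge s_0/\eps$, so there $\mc O(1)$ is $\mc O(\eps^n)$ for every $n$. Hence an expansion whose error is $\mc O(1)$ everywhere has to be checked only in the tube.

Abbreviate $\int_0^T\!\rmd t\int_{\Gamma(t)}\!\rmd\sigma$ by $\iint_\Gamma$. In normal coordinates we find, for continuous $h$ and $M\ge0$,
\begin{equation}
\label{coarea}
\begin{gathered}
\lim_{\eps\to0}\frac1\eps\iint_{|\xi|\le M}h=\iint_\Gamma\int_{-M}^M\!\rmd\xi\,h\;,\\
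\limsup_{\eps\to0}\frac1\eps\iint_{|\xi|>M}\rme^{-\gamma|\xi|}\le C_\gamma\rme^{-\gamma M}\;.
\end{gathered}
\end{equation}
In particular $\iint\mc O(\eps^n)=O(\eps^{n+1})$, and $M=\infty$ is allowed in the first formula if $h$ decays exponentially in $\xi$.

Finally, let
\begin{equation}
\label{T}
p=\beta(1-\bar m^2)\;,\qquad\mc Th=\frac hp-\tilde J*h\;,\qquad g=f-N\tau\frac{\bar m'}{\bar w}\;.
\end{equation}
The operator $\mc T$ is bounded and symmetric on $L^2(\bb R)$. Differentiating \eqref{inst} gives $\mc T\bar m'=0$, and \eqref{coef} gives $\int\!\rmd\xi\,\bar m'g=0$.

\medskip
\noindent\emph{Expansion of the action.}
Let $Q$ and $R_\eps$ be as in (a), and put $\psi=\bar m'Q$. By \eqref{Q}, $|\eps Q|\le\frac12(1+|\xi|)$ for small $\eps$, and the total time derivative of $Q(t,x,s/\eps)$ is at most $C(1+|\xi|)/\eps$ in absolute value. Hence
\begin{equation}
\label{e1}
\varphi_\eps=\bar m+\eps\psi+\eps R_\eps+\mc O(\eps^2)\;,\qquad\eps\dot\varphi_\eps=\bar m'\partial_ts+\eps^2\partial_tR_\eps+\mc O(\eps)\;.
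\end{equation}
In particular $\varphi_\eps$ stays away from $\pm1$, so $B$ and $D$ stay in a compact subset of $(0,\infty)$.

Next, uniformly for $|z|\le1$,
\begin{equation}
\label{taylor}
\eps^{-1}s(t,x+\eps z)=\xi+\nabla s\cdot z+\tfrac\eps2D^2s\,z\cdot z+O(\eps^2)\;.
\end{equation}
At a point of the tube, choose orthonormal coordinates that diagonalize $D^2s$ and have $\nabla s$ as first axis. The first eigenvalue vanishes and $J$ is radial. So, applying $\bar m$ to \eqref{taylor}, expanding, and integrating against $J$, we get
\begin{equation}
\label{e2}
J_\eps*\bar m=\tilde J*\bar m+\eps f\Delta s+\mc O(\eps^2)\;.
\end{equation}

Fix $M$. In this paragraph all errors are uniform on $\{|\xi|\le M\}$. By \eqref{taylor} and uniform continuity on compact sets, $J_\eps*\psi=\tilde J*\psi+o(1)$ and $K_\eps*\varphi_\eps=\tilde K*\bar m+o(1)$. Since $\atanh\bar m=\beta\tilde J*\bar m$, formulae \eqref{e1} and \eqref{e2} yield
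\[
w=\bar w+o(1)\;,\qquad E=\eps\beta(f\Delta s-\mc T\psi)+o(\eps)\;.
\]
Thus $B+D=\frac12\bar w+o(1)$ and $Z=\frac12\eps r+o(\eps)$, where
\begin{equation}
\label{r}
\begin{split}
r&:=\bar m'\partial_ts+\beta\bar w\,(\mc T\psi-f\Delta s)\\
&\phantom{:}=\bar m'(\partial_ts-\theta\Delta s)+\beta\bar w\,(\mc T\psi-g\Delta s)\;.
\end{split}
\end{equation}
By \eqref{ell} and \eqref{coarea},
\begin{equation}
\label{window}
\lim_{\eps\to0}\frac1{\beta\eps^3}\iint_{|\xi|\le M}\ell(Z;B,D)=\frac1{4\beta}\iint_\Gamma\int_{-M}^M\!\rmd\xi\,\frac{r^2}{\bar w}\;.
\end{equation}

Both $\mc T\psi$ and $g$ are orthogonal to $\bar m'$ in $L^2(\bb R)$. The two terms in the last line of \eqref{r} are therefore orthogonal in $L^2(\rmd\xi/\bar w)$. Consequently, as $M\to\infty$ the right-hand side of \eqref{window} tends to
\begin{equation}
\label{limit}
\Sac(\Gamma)+\frac\beta4\iint_\Gamma\int\!\rmd\xi\,\bar w\,\big[\mc T(\bar m'Q)+\kappa_tg\big]^2\;.
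\end{equation}

\medskip
\noindent\emph{Proof of} (b).
If $R_\eps=0$, then \eqref{e1} and \eqref{e2} give $E=\mc O(\eps)$ and $Z=\mc O(\eps)$, so $\ell(Z;B,D)=\mc O(\eps^2)$. By \eqref{coarea}, the region $|\xi|>M$ contributes at most $C\rme^{-\gamma M}+o(1)$ to \eqref{S}. Hence $S_\eps(\varphi_\eps)$ converges to \eqref{limit}.

Lemma \ref{lem:Q} provides $\bar Q$ with $\mc T(\bar m'\bar Q)=g$ and $|\bar Q|+|\bar Q'|\le C(1+|\xi|)$. Let $\mc K(t,x)$ be any $C^1$ extension of $\kappa_t$, for instance $-\Delta s$. Then $Q^*=-\mc K\bar Q$ is a corrector for which the second term in \eqref{limit} vanishes. It is smooth if $a$ and $\mc K$ are.

\medskip
\noindent\emph{Proof of} (a).
Since $\ell\ge0$, we may discard the region $|\xi|>M$ in \eqref{S}. By \eqref{window}, $\liminf S_\eps(\varphi_\eps)$ is at least \eqref{limit}, and thus at least $\Sac(\Gamma)$.
\qed

\begin{remark}
\label{rem:unique}
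The kernel of $\mc T$ is spanned by $\bar m'$ (Lemma \ref{lem:Q}). So \eqref{limit} shows that a corrector $Q$ realizes (b) if and only if $Q(t,x,\xi)+\kappa_t(x)\bar Q(\xi)$ is independent of $\xi$ whenever $x\in\Gamma(t)$.
\end{remark}

\section{Glauber+Kawasaki process}
\label{sec:3}

We keep the family $\Gamma$, the function $s$, and the conventions of Subsection \ref{sec:2.3}.

\subsection{Preliminaries}
\label{sec:3.1}

The creation and annihilation rates $B,D$ are now polynomials, positive on $(0,1)$. We write $F=B-D=-W'$ and $\chi(u)=u(1-u)$. The potential $W$ is assumed to have exactly two global minimizers $0<\rho_-<\rho_+<1$, with $W''(\rho_\pm)>0$. The rescaled action \cite{JLV,BBP} of a weak*-continuous path $\phi$ of densities with values in $[0,1]$ is $S_\eps(\phi)=\sup_H\mc J_\eps^H(\phi)$. The supremum is over $H\in C^{1,2}([0,T]\times\bb T^d)$, and
\begin{equation}
\label{J}
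\begin{gathered}
\mc J_\eps^H(\phi)=\frac1{\eps^3}\iint\Big\{Z(\phi)H-\frac{\eps^2}2\chi(\phi)|\nabla H|^2-B(\phi)\Psi(H)-D(\phi)\Psi(-H)\Big\}\;,\\
Z(\phi)=\eps^2\big(\partial_t\phi-\tfrac12\Delta\phi\big)-F(\phi)\;.
\end{gathered}
\end{equation}
If $\phi$ is not regular, its derivatives are moved onto $H$ by integration by parts.

The instanton $\bar u$ solves $\frac12\bar u''+F(\bar u)=0$, with $\bar u(\pm\infty)=\rho_\pm$ and $\bar u(0)=\frac12(\rho_-+\rho_+)$. Since $(\bar u')^2=4[W(\bar u)-W(\rho_\pm)]$, the function $\bar u'$ is bounded above and below by positive multiples of $(\bar u-\rho_-)(\rho_+-\bar u)$. It follows that $\bar u'$ decays exponentially, that $|\bar u''|+|\bar u'''|\le C\bar u'$, and, taking $\bar u$ as variable of integration, that
\begin{equation}
\label{tail}
\int_\xi^\infty(\bar u')^2\le C\bar u'(\xi)^2\quad(\xi\ge0)\;,\qquad\int_{-\infty}^\xi(\bar u')^2\le C\bar u'(\xi)^2\quad(\xi\le0)\;.
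\end{equation}
Let $Lh=(\chi(\bar u)h')'-[B(\bar u)+D(\bar u)]h$, $\alpha_0=\int(\bar u')^2$, and $\alpha_1=-\int\bar u'L\bar u'>0$. The coefficients in \eqref{sac} are
\begin{equation}
\label{coef2}
\theta=\frac12\;,\qquad\mu=\frac{\alpha_1}{2\alpha_0^2}\;.
\end{equation}
In the arXiv version of \cite{BBP} the factor $2$ in the definition of $\mu$ is misprinted in the numerator. The value \eqref{coef2} is the one obtained in the proof there, and it agrees with \cite{KT}.

\subsection{Sharp interface limit of the action functional}
\label{sec:3.2}

\begin{theorem}
\label{thm:gk}
Let $\Sac$ be given by \eqref{sac} and \eqref{coef2}. Let $\phi_\eps=\bar u(\xi+\eps Q(t,x,\xi))+\eps R_\eps$, where $\xi=s/\eps$, the functions $Q,R_\eps$ are smooth, and
\begin{equation}
\label{Q2}
|Q|+|\partial_\xi Q|+|\partial_tQ|+|D_xQ|+|D_{xx}^2Q|\le C(1+|\xi|)\;.
\end{equation}
\begin{itemize}
\item[(a)] If $\|R_\eps\|_\infty$ is bounded, then $\liminf_{\eps\to0}S_\eps(\phi_\eps)\ge\Sac(\Gamma)$ for every $Q$. The same holds for any paths with $\|\phi_\eps-\bar u(s/\eps)\|_\infty=O(\eps)$.
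\item[(b)] If $v_t-\frac12\kappa_t$ extends to a smooth function of $(t,x)$, there is $Q^*$ such that $\lim_{\eps\to0}S_\eps(\phi_\eps)=\Sac(\Gamma)$ for $Q=Q^*$ and $R_\eps=0$.
\end{itemize}
\end{theorem}

This contains \cite[Thm.~3.1]{BBP}, where $R_\eps$, $\partial_tR_\eps$, and $\Delta R_\eps$ are required to vanish uniformly in the limit. The smoothness assumed in (b) is tacit in \cite{BBP}, whose corrector has $\partial_ts-\frac12\Delta s$ as a factor. Remark \ref{rem:C1} shows that nothing is lost by making it explicit.

\medskip
\noindent\emph{The test function.}
Put $A=\partial_ts-\frac12\Delta s$ and $\lambda=\alpha_0/\alpha_1$. For a smooth function $q(t,x)$, let
\[
H_\eps=\eps\eta\;,\qquad\eta=\lambda q\,\bar u'(\xi)\;.
\]
We claim that, whenever $\delta:=\phi_\eps-\bar u(\xi)$ is uniformly $O(\eps)$,
\begin{equation}
\label{test}
\lim_{\eps\to0}\mc J_\eps^{H_\eps}(\phi_\eps)=\Sac(\Gamma)-\frac1{4\mu}\iint_\Gamma(A-q)^2\;.
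\end{equation}
For a function $y(t,x)$, the equation for $\bar u$ gives
\begin{equation}
\label{Zy}
Z(\bar u(y))=\eps^2\bar u'(y)\big(\partial_ty-\tfrac12\Delta y\big)+\tfrac12\bar u''(y)\big(1-\eps^2|\nabla y|^2\big)\;.
\end{equation}
Taking $y=\xi$ and expanding $F$, we obtain
\[
Z(\phi_\eps)=\eps A\bar u'+\eps^2\big(\partial_t-\tfrac12\Delta\big)\delta-F'(\bar u)\delta+O(\eps^2)\;.
\]
Multiply by $\eta$ and move the derivatives from $\delta$ to $\eta$. The boundary terms in time are $O(\eps^4)$, and
\[
\eps^2\big(\partial_t+\tfrac12\Delta\big)\eta+F'(\bar u)\eta=\lambda q\big[\tfrac12\bar u'''+F'(\bar u)\bar u'\big]+\mc O(\eps)=\mc O(\eps)\;.
\]
Hence $\iint Z(\phi_\eps)\eta=\eps\iint A\bar u'\eta+O(\eps^3)$. Expanding the other terms of \eqref{J} to second order in $H_\eps$, we find that $\mc J_\eps^{H_\eps}(\phi_\eps)$ equals
\[
\frac1\eps\iint\Big\{\lambda qA(\bar u')^2-\frac{\lambda^2q^2}2\big[\chi(\bar u)(\bar u'')^2+(B+D)(\bar u)(\bar u')^2\big]\Big\}+O(\eps)\;.
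\]
By \eqref{coarea} this tends to $\iint_\Gamma(\lambda\alpha_0qA-\frac12\lambda^2\alpha_1q^2)=\frac1{4\mu}\iint_\Gamma(2qA-q^2)$. Since $A=-(v_t-\frac12\kappa_t)$ on $\Gamma(t)$, this proves \eqref{test}.

\medskip
\noindent\emph{Proof of} (b).
Let $h=\bar u'+\lambda L\bar u'$. Then $|h|\le C\bar u'$, and $\int\bar u'h=0$ by the choice of $\lambda$. Define $\bar Q$ by $\bar Q(0)=0$ and
\[
\bar Q'(\xi)=\frac2{\bar u'(\xi)^2}\int_{-\infty}^\xi\bar u'h=-\frac2{\bar u'(\xi)^2}\int_\xi^\infty\bar u'h\;.
\]
It solves $\bar u''\bar Q'+\frac12\bar u'\bar Q''=h$. By \eqref{tail} $\bar Q'$ is bounded, and then so is $\bar Q''$. Thus $Q=q\bar Q$ satisfies \eqref{Q2} for every smooth $q$.

Take $\phi_\eps=\bar u(y)$ with $y=\xi+\eps q\bar Q(\xi)$. In the tube, up to errors $O(\eps^2(1+|\xi|)^2)$,
\[
\eps^2\big(\partial_ty-\tfrac12\Delta y\big)=\eps\big(A-\tfrac12q\bar Q''\big)\;,\qquad\eps^2|\nabla y|^2=1+2\eps q\bar Q'\;.
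\]
So \eqref{Zy} gives $Z(\phi_\eps)=\eps(A\bar u'-qh)+\mc O(\eps^2)$.

Write $\chi,B,D$ for their values at $\phi_\eps$. For every $G\in C^{1,2}$, an integration by parts gives
\begin{equation}
\label{shift}
\begin{split}
\mc J_\eps^{H_\eps+G}(\phi_\eps)-\mc J_\eps^{H_\eps}(\phi_\eps)=\frac1{\eps^3}\iint\Big\{&Z^*G-\frac{\eps^2}2\chi|\nabla G|^2\\
&-B\rme^{H_\eps}\Psi(G)-D\rme^{-H_\eps}\Psi(-G)\Big\}\;,
\end{split}
\end{equation}
where
\[
\begin{split}
Z^*&=Z(\phi_\eps)+\eps^2\nabla\cdot(\chi\nabla H_\eps)-B(\rme^{H_\eps}-1)+D(\rme^{-H_\eps}-1)\\
&=Z(\phi_\eps)+\eps\lambda qL\bar u'+\mc O(\eps^2)=\eps(A-q)\bar u'+\mc O(\eps^2)\;.
\end{split}
\]
Drop the gradient term in \eqref{shift} and maximize pointwise over $G$. By \eqref{ell}, for small $\eps$,
\[
0\le S_\eps(\phi_\eps)-\mc J_\eps^{H_\eps}(\phi_\eps)\le\frac1{\eps^3}\iint\ell\big(Z^*;B\rme^{H_\eps},D\rme^{-H_\eps}\big)\le\frac C{\eps^3}\iint(Z^*)^2\;,
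\]
with $C$ independent of $q$. Together with \eqref{coarea} and \eqref{test}, this yields
\begin{equation}
\label{final}
\limsup_{\eps\to0}\big|S_\eps(\phi_\eps)-\Sac(\Gamma)\big|\le C\iint_\Gamma(A-q)^2\;.
\end{equation}
It remains to choose $q=A$ on $\Gamma$ and $Q^*=q\bar Q$.

\medskip
\noindent\emph{Proof of} (a).
If $|Q|\le C(1+|\xi|)$ and $R_\eps$ is bounded, then $\|\phi_\eps-\bar u(\xi)\|_\infty=O(\eps)$. Use $S_\eps\ge\mc J_\eps^{H_\eps}$ and \eqref{test}, and let $q\to A$ uniformly.
\qed

\begin{remark}
\label{rem:C1}
For an arbitrary $C^1$-family, \eqref{final} gives a recovery sequence with corrector $q_\eps\bar Q$, by letting $q_\eps\to A$ slowly enough. If $h\equiv0$, then $\bar Q=0$ and (b) holds with $Q^*=0$ without further assumptions.

If $h\not\equiv0$, the assumption in (b) is necessary. Indeed, let a smooth $Q$ realize (b). On bounded sets of $\xi$, the computation above gives $Z^*=\eps r_q+O(\eps^2)$, with $r_q=A\bar u'+\lambda qL\bar u'-\bar u''Q'-\frac12\bar u'Q''$. In \eqref{shift} take $G=\eps\zeta(t,x,\xi)$, with $\zeta$ smooth and compactly supported in $\xi$. Letting $\eps\to0$ and then $q\to A$, we get from \eqref{test} that $\iint_\Gamma\int\!\rmd\xi\,(r_A\zeta+\frac12\zeta L\zeta)\le0$ for all $\zeta$. So $r_A=0$ on $\Gamma$, that is, $Ah=\bar u''Q'+\frac12\bar u'Q''$ there. Evaluating at a $\xi$ with $h(\xi)\ne0$ gives a smooth extension of $A$ from $\Gamma$.
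\end{remark}

\appendix
\section{}
\label{app:a}

Recall the definitions \eqref{T} of $p$, $\mc T$, and $g$.

\begin{lemma}
\label{lem:Q}
The instanton satisfies $\bar m'\le C\rme^{-\gamma|\xi|}$ and $|\bar m''|\le C\bar m'$ for some $C,\gamma>0$. The kernel of $\mc T$ in $L^2(\bb R)$ is spanned by $\bar m'$. There is a locally Lipschitz function $\bar Q$, smooth if $a$ is, such that $\mc T(\bar m'\bar Q)=g$ and $|\bar Q|+|\bar Q'|\le C(1+|\xi|)$.
\end{lemma}

\begin{proof}
The kernel $\tilde J$ is an even Lipschitz probability density supported in $[-\frac12,\frac12]$. Convolution with it gains one derivative, so $\bar m$ is smooth with bounded derivatives. We have $p\ge p_\infty:=\beta(1-m_\beta^2)=p(\pm\infty)$. Moreover $p_\infty<1$, because $p_\infty$ is the slope of $m\mapsto\tanh(\beta m)$ at its positive fixed point. Fix $p_1<1$ and a compact interval $I$ outside which $p\le p_1$. We use two facts about a bounded function $h$.

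\smallskip
\emph{Comparison. If $h\ge0$ on $I$ and $h\ge p\,\tilde J*h$ outside $I$, then $h\ge0$.} Otherwise $\inf h<0$ and $h\ge p_1\inf h$ everywhere, which is impossible.

\smallskip
\emph{Harnack inequality. If $0\le h=p\,\tilde J*h$, then $h(\xi+z)\le Ch(\xi)$ for $|z|\le1$.} Since $\tilde J*\tilde J>0$ near the origin, some convolution power $\tilde J^{*n}$ is bounded below by a positive constant on $[-2,2]$. Therefore
\[
h(\xi+z)\le C\int_{\xi-2}^{\xi+2}h\le C'p_\infty^n\,\tilde J^{*n}*h(\xi)\le C'h(\xi)\;.
\]

\smallskip
1) \emph{The instanton.} Recall that $\bar m'=p\,\tilde J*\bar m'$. If $p_1\rme^\gamma\le1$ and $C$ is large, comparison applies to $C\rme^{-\gamma|\xi|}-\bar m'$, which gives the decay. By the Harnack inequality, $\bar m''=p'\tilde J*\bar m'+p\,\tilde J'*\bar m'$ satisfies $|\bar m''|\le C\bar m'$. Since $1/\bar w$ is bounded and Lipschitz, we likewise get $|g|+|g'|\le C\bar m'$.

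\smallskip
2) \emph{Solvability.} If $h\in L^2$ and $\mc Th=0$, then $h$ is bounded and continuous. Let $b=\max_Ih/\bar m'$. The function $b\bar m'-h$ is non-negative by comparison and vanishes at some point, so it vanishes identically by the Harnack inequality. This identifies the kernel. Next, the operator
\[
p\mc T=(1-p_\infty\tilde J*{})-(p-p_\infty)\tilde J*{}
\]
is the sum of an invertible operator and a Hilbert-Schmidt one, because $p_\infty<1$ and $p-p_\infty\in L^2$. So $\mc T$ has closed range, which by symmetry is the orthogonal complement of $\bar m'$. Hence there is $\psi\in L^2$ with
\begin{equation}
\label{psi}
\psi=p\,\tilde J*\psi+pg\;.
\end{equation}
By this equation $\psi$ is bounded and Lipschitz, and it is smooth if $a$ is.

\smallskip
3) \emph{Growth.} Let $\Phi(y)=y\log(y_0/y)$ with $y_0=\rme\sup\bar m'$, and let $V=\Phi(\bar m')$. Since $\log\bar m'$ is Lipschitz, $\bar m'\le V\le C(1+|\xi|)\bar m'$. As $\Phi$ is concave, Jensen's inequality gives
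\[
p\,\tilde J*V\le p\,\Phi(\tilde J*\bar m')=p\,\Phi(\bar m'/p)=V+\bar m'\log p\;.
\]
Thus $V-p\,\tilde J*V\ge|\log p_1|\,\bar m'$ outside $I$. Since $|pg|\le C\bar m'$, comparison applies to $\Lambda V\pm\psi$ for a large constant $\Lambda$, and so $|\psi|\le C(1+|\xi|)\bar m'$. Differentiating \eqref{psi} and using the Harnack inequality for $\bar m'$, we obtain the same bound for $\psi'$. Finally, $\bar Q=\psi/\bar m'$ has the required properties, because $\bar Q'=\psi'/\bar m'-\bar Q\,\bar m''/\bar m'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} L. Bertini, P. Butt\`a, A. Pisante, \emph{On large deviations of interface motions for statistical mechanics models}, Ann. Henri Poincar\'e \textbf{20} (2019), 1785--1821. Theorem numbers refer to arXiv:1802.04194.

\bibitem{Bo} L. Bonaventura, \emph{Interface dynamics in an interacting spin system}, Nonlinear Anal. \textbf{25} (1995), 799--819.

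\bibitem{B} P. Butt\`a, \emph{On the validity of an Einstein relation in models of interface dynamics}, J. Stat. Phys. \textbf{72} (1993), 1401--1406.

\bibitem{C} F. Comets, \emph{Nucleation for a long range magnetic model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 135--178.

\bibitem{Cov} J. Coville, \emph{Harnack type inequality for positive solution of some integral equation}, Ann. Mat. Pura Appl. \textbf{191} (2012), 503--528.

\bibitem{DGP} A. De Masi, T. Gobron, E. Presutti, \emph{Travelling fronts in non-local evolution equations}, Arch. Ration. Mech. Anal. \textbf{132} (1995), 143--205.

\bibitem{DOPT1} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, \emph{Glauber evolution with Kac potentials. I. Mesoscopic and macroscopic limits, interface dynamics}, Nonlinearity \textbf{7} (1994), 633--696.

\bibitem{DOPT2} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, \emph{Stability of the interface in a model of phase separation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 1013--1022.

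\bibitem{DOPT3} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, \emph{Uniqueness and global stability of the instanton in non local evolution equations}, Rend. Mat. Appl. \textbf{14} (1994), 693--723.

\bibitem{GM} P. W. Glynn, S. P. Meyn, \emph{A Liapounov bound for solutions of the Poisson equation}, Ann. Probab. \textbf{24} (1996), 916--931.

\bibitem{JLV} G. Jona-Lasinio, C. Landim, M. E. Vares, \emph{Large deviations for a reaction diffusion model}, Probab. Theory Related Fields \textbf{97} (1993), 339--361.

\bibitem{KT} T. Kagaya, K. Tsunoda, \emph{Sharp interface limit for a quasi-linear large deviation rate function}, Math. Phys. Anal. Geom. \textbf{27} (2024), Paper No. 21; arXiv:2402.12155.

\bibitem{KS0} M. A. Katsoulakis, P. E. Souganidis, \emph{Interacting particle systems and generalized evolution of fronts}, Arch. Ration. Mech. Anal. \textbf{127} (1994), 133--157.

\bibitem{KS} M. A. Katsoulakis, P. E. Souganidis, \emph{Generalized motion by mean curvature as a macroscopic limit of stochastic Ising models with long range interactions and Glauber dynamics}, Comm. Math. Phys. \textbf{169} (1995), 61--97.

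\bibitem{KORV} R. V. Kohn, F. Otto, M. G. Reznikoff, E. Vanden-Eijnden, \emph{Action minimization and sharp-interface limits for the stochastic Allen-Cahn equation}, Comm. Pure Appl. Math. \textbf{60} (2007), 393--438.

\bibitem{MT} S. P. Meyn, R. L. Tweedie, \emph{Markov chains and stochastic stability}, Springer, London, 1993.

\bibitem{MR} L. Mugnai, M. R\"oger, \emph{The Allen-Cahn action functional in higher dimensions}, Interfaces Free Bound. \textbf{10} (2008), 45--78.

\bibitem{S} H. Spohn, \emph{Interface motion in models with stochastic dynamics}, J. Stat. Phys. \textbf{71} (1993), 1081--1132.

\end{thebibliography}

\end{document}
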